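# A short proof of generalized Koszul duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wu extended Koszul duality to graded rings whose degree-zero part is noetherian and semiperfect. We give a short proof of their main theorem, for rings and for modules, using only textbook homological algebra. One four-term exact sequence shows that a ring is Koszul exactly when its Yoneda ring is. Functoriality identifies the double dual, with its product, as the associated graded ring. The proof also removes the artinian hypothesis from left–right symmetry.

## 1. The theorem

Throughout, $A=\bigoplus_{i\ge0}A_i$ is a graded ring generated by $A_1$ over $A_0$. We assume that $A_0$ is left noetherian and semiperfect, and that each $A_i$ is a finitely generated left $A_0$-module. An *$A$-module* is a bounded below graded left module whose components are finitely generated over $A_0$. Hom and Ext are the graded ones, summed over all shifts. Put
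$$J=\operatorname{rad}A_0\oplus A_{>0},\qquad S=A/J,\qquad \overline M=M/JM,\qquad \operatorname{gr}^kM=J^kM/J^{k+1}M,$$
$$G=\operatorname{gr}A,\qquad e(M)=\operatorname{Ext}^*_A(M,S),\qquad E=e(S).$$
We grade $G$ and $\operatorname{gr}M$ by $k$. We grade the Yoneda ring $E$ and its module $e(M)$ by cohomological degree.

Let $P\to M$ be a minimal graded projective resolution, with syzygies $\Omega^n=dP_n\subseteq JP_{n-1}$. Define
$$D_n^k(M)=\frac{\Omega^n\cap J^{k+1}P_{n-1}}{J^k\Omega^n}\qquad(n\ge1,\ k\ge0).$$
As in [LW, Definition 3.6], $M$ is *Koszul* if all these groups vanish, and $A$ is a *Koszul ring* if $S$ is a Koszul module.

Let $B$ be an $\mathbb N$-graded ring with $B_0$ semisimple. A graded $B$-module is *linear* if it has a projective resolution whose $n$th term is generated in degree $n$. The ring $B$ is *classically Koszul* if $B_0$ is linear. Write $F_B=\operatorname{Ext}^*_B(-,B_0)$ and $B^!=F_B(B_0)$. Let $\operatorname{Lin}B$ be the category of finitely generated linear modules.

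Consider the following conditions.

| Rings | Modules |
|---|---|
| (1) $A$ is a Koszul ring. | (1′) $M$ is Koszul. |
| (2) $E$ is classically Koszul. | (2′) $e(M)$ is linear over $E$. |
| (3) $G$ is classically Koszul. | (3′) $\operatorname{gr}M$ is linear over $G$. |
| (4) $E$ is generated in degree 1, and $E^!\cong G$ as graded rings. | (4′) $e(M)$ is generated in degree 0, and $F_E\,e(M)\cong\operatorname{gr}M$ as graded $G$-modules. |
| (5) $A^{op}$ is a Koszul ring. | |

**Theorem.**

**(a)** We have (1)⇔(2)⇔(4)⇒(3). If $A_0$ is left artinian, all five conditions are equivalent. The equivalence (1)⇔(5) also holds whenever $A^{op}$ satisfies the standing hypotheses.

**(b)** Let $A$ be a Koszul ring and $M$ an $A$-module. Then (1′)⇔(2′)⇒(3′). If $A_0$ is left artinian, then (3′)⇒(1′). If $M$ is finitely generated, then (2′)⇔(4′).

**(c)** Let $A$ be a Koszul ring. Then $e$ sends finitely generated Koszul modules to $\operatorname{Lin}E$, and $F_E\,e\cong\operatorname{gr}$ on them. The functors $F_E$ and $F_G$ are mutually inverse dualities between $\operatorname{Lin}E$ and $\operatorname{Lin}G$.

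This contains Theorems 1.2, 1.3, 1.4 and 5.6 of Li and Wu [LW]. Their auxiliary Theorem 1.1 is not needed, but we reprove it in §5. We do not discuss their application to Artin–Schelter regularity.

### Previous work

For semisimple $A_0$, the ring statements and the duality are classical [BGS, GM1, GM2]. The module criteria over a classically Koszul algebra are in [MZ]. Green and Martínez-Villa [GM1] introduced the Koszul condition for noetherian semiperfect rings. The sequence (E) below and the resolution built from it go back to them.

For commutative local rings, (1′)⇔(3′) is [HI, Proposition 1.5]. In that setting Şega [Ş, Theorem 2.2] characterized Koszul modules by the vanishing of maps on Tor, and Nguyen [N] applied her criterion to short exact sequences. Positselski and Vishik [PV] proved a strong form of (2)⇒(3) for conilpotent coalgebras over a field, using a spectral sequence. The only earlier proof I know in the present generality is that of [LW].

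### What is new

- **The equivalence (1)⇔(2).** In [LW] this rests on their Theorem 3.12, six auxiliary results (4.1–4.5 and 4.7), and nested inductions on "$l$-quasi-Koszul" modules, run separately for rings and modules. Here both directions, for rings and modules together, are read off from one exact sequence (D).
- **The double dual.** In [LW, Theorem 4.9], multiplicativity is checked by explicit Yoneda computations in degrees 0 and 1, followed by induction. Here it is the identity $(ax)y=a(xy)$, in all degrees at once.
- **Left–right symmetry.** We prove it without passing through $G$, so $A_0$ need not be artinian. An example in §5 shows that the artinian hypothesis cannot be dropped from (3)⇒(1).

The filtration used to derive (D) is the one defining the linear part of a resolution [HI]. Section 4.2 uses Şega's idea. Section 4.4 is the usual argument, also found in [LW], and is included for completeness. No result of the cited papers is assumed.

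## 2. Standard facts

**2.1.** If $JM=M$, then $M=0$, by Nakayama's lemma in the lowest degree. The module $\overline M$ is a sum of shifts of modules $S\varepsilon$, with $\varepsilon\in A_0$ idempotent and finitely many summands in each degree. The corresponding sum of shifts of the $A\varepsilon$ is a projective cover of $M$. Its kernel is again an $A$-module, since $A_0$ is noetherian. So minimal resolutions exist, and they are unique up to isomorphism. Minimality gives
$$\operatorname{Tor}_n(S,M)=\overline{P_n},\qquad e^n(M)=\operatorname{Hom}(\overline{P_n},S).$$
On semisimple modules, $\operatorname{Hom}(-,S)$ is exact and faithful.

**2.2.** A map $f:P\to Q$ of projective $A$-modules that is injective modulo $J$ is split injective. Indeed, lift a retraction of $\overline f$ to $g:Q\to P$. Then $gf$ is onto by Nakayama's lemma. Its kernel is a summand of $P$ contained in $JP$, hence zero.

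**2.3.** Write a semisimple $A$-module as $V=\bigoplus V_i$, where each $V_i$ is a shifted summand of $S$. Then $D_n^k(V)=\bigoplus D_n^k(V_i)$, which vanishes if $D_n^k(S)$ does. Also $e(V)=\bigoplus e(V_i)$: the resolution of $V_i$ lies in degrees $\ge\deg V_i$, so only finitely many $i$ contribute to each internal degree. Thus $e(V)$ is a projective $E$-module generated in degree 0.

**2.4.** If $A_0$ is left artinian, then $(\operatorname{rad}A_0)^r=0$ for some $r$, so $J^{rt}\subseteq A_{\ge t}$ for all $t$. Hence $\bigcap_mJ^mX=0$ for every bounded below graded module $X$, and likewise on the right. Nakayama's lemma and the construction of minimal resolutions then work on both sides with no finiteness assumption. In particular, (5) makes sense.

For the same reason, minimal resolutions exist for bounded below modules over a ring $B$ as in §1. Linear resolutions are minimal, so such a module is linear exactly when its $n$th syzygy is generated in degree $n$ for all $n\ge0$. Since $B_{>0}$ is the first syzygy of $B_0$, a classically Koszul ring is generated in degree 1.

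## 3. Two exact sequences

Let $P\to M$ and $Q\to\overline M$ be minimal resolutions with $Q_0=P_0$. Lift $M\to\overline M$ to a chain map $f:P\to Q$ with $f_0=\mathrm{id}$. Call $M$ **good** if it satisfies the following equivalent conditions:

- (i) $e(M)$ is generated in degree 0;
- (ii) $e(\overline M)\to e(M)$ is surjective;
- (iii) $\operatorname{Tor}_*(S,M)\to\operatorname{Tor}_*(S,\overline M)$ is injective;
- (iv) every $f_n$ is split injective.

Here (i)⇔(ii) holds because the map in (ii) is bijective in degree 0 and its source is generated in degree 0. The other equivalences follow from 2.1 and 2.2.

**Lemma 1.** *Koszul modules are good.*

*Proof.* Suppose that $f_{n-1}$ is split injective, and let $x\in P_n$ satisfy $f(x)\in JQ_n$. Then $f(dx)\in J^2Q_{n-1}$, so
$$dx\in\Omega^n\cap J^2P_{n-1}=J\Omega^n=d(JP_n).$$
Hence $x\in JP_n+\Omega^{n+1}=JP_n$. By 2.2, $f_n$ is split injective. ∎

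**Lemma 2.** *If $M$ is good, there is an exact sequence of $E$-modules, natural in $M$,*
$$0\to e(JM)(-1)\to e(\overline M)\to e(M)\to0,\tag{E}$$
*and for all $n\ge1$ and $k\ge0$ there is an exact sequence*
$$D_{n+1}^k(\overline M)\to D_n^k(JM)\to D_n^{k+1}(M)\to D_n^{k+1}(\overline M).\tag{D}$$

*Proof.* By (ii), the long exact Ext sequence of $0\to JM\to M\to\overline M\to0$ breaks up into (E). We take the connecting map to be right multiplication by the class of this extension, so it is $E$-linear and natural.

By (iv), there is a termwise split exact sequence of complexes of projectives
$$0\to P\xrightarrow{f}Q\to C\to0.$$
We have $C_0=0$ and $dC\subseteq JC$. The only homology of $C$ is $H_1(C)=\ker(M\to\overline M)=JM$. So $(C_{n+1})_{n\ge0}$ is a minimal resolution of $JM$.

For a complex $X$ with $dX\subseteq JX$, let $X\langle m\rangle$ be the quotient complex with terms $X_i/J^{m-i}X_i$, where $J^j=A$ for $j\le0$. The differential induces an isomorphism
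$$H_n(P\langle n+k\rangle)=\frac{\{x\in P_n: dx\in J^{k+1}P_{n-1}\}}{J^kP_n+dP_{n+1}}\ \xrightarrow{\ \sim\ }\ D_n^k(M),$$
and the same holds for any minimal resolution. By termwise splitting, the sequence
$$0\to P\langle m\rangle\to Q\langle m\rangle\to C\langle m\rangle\to0$$
is exact. For $m=n+k+1$, the segment
$$H_{n+1}(Q\langle m\rangle)\to H_{n+1}(C\langle m\rangle)\to H_n(P\langle m\rangle)\to H_n(Q\langle m\rangle)$$
of its homology sequence is (D). ∎

By 2.3, the surjection in (E) is a projective cover. So if $M,JM,\dots,J^{k-1}M$ are good, the $k$th syzygy of $e(M)$ is $e(J^kM)(-k)$. This is generated in degree $k$ exactly when $J^kM$ is good. Therefore
$$e(M)\text{ is linear}\iff J^kM\text{ is good for all }k\ge0.\tag{L}$$
Since $e(A)=E^0$, condition (2) says precisely that every $J^k$ is good.

## 4. Proof of the theorem

### 4.1. The equivalences (1)⇔(2) and (1′)⇔(2′)

Assume (1), and let $M$ be Koszul. By Lemma 1, $M$ is good. The first and third terms of (D) vanish, so $JM$ is Koszul. By iteration every $J^kM$ is good, and $e(M)$ is linear by (L). The free module $M=A$ is trivially Koszul, and this case gives (2).

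Conversely, assume (2). Let $\mathcal L$ be the class of modules $M$ with $e(M)$ linear. By (L), its members are good and it is closed under $M\mapsto JM$. It contains $A$, hence $J$.

We prove that $D_n^k(M)=0$ for all $M\in\mathcal L$, by induction on $n+k$. This is trivial for $k=0$. For $k\ge1$, (D) gives an exact sequence
$$D_n^{k-1}(JM)\to D_n^k(M)\to D_n^k(\overline M).$$
The left term vanishes by induction. For the right term, it suffices by 2.3 to consider $S$, whose first syzygy is $J$. We have $D_1^k(S)=J^{k+1}/J^{k+1}=0$. For $n\ge2$ we have $D_n^k(S)=D_{n-1}^k(J)$, which vanishes by induction.

So every member of $\mathcal L$ is Koszul. This includes $S$, because $e(S)=E$ is free.

### 4.2. The equivalence (2)⇔(5)

Under either hypothesis in (a), the right module $S$ has a minimal resolution $R$. Let $W^n\subseteq R_{n-1}J$ be its syzygies. For $n,k\ge1$, dimension shifting gives
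$$\operatorname{Tor}_{n-1}(S,J^k)\cong\operatorname{Tor}_n(S,A/J^k)\cong\frac{W^n\cap R_{n-1}J^k}{W^nJ^k},$$
compatibly with the inclusions $J^{k+1}\subseteq J^k$. So the image of $\operatorname{Tor}_{n-1}(S,J^{k+1})$ in $\operatorname{Tor}_{n-1}(S,J^k)$ is
$$(W^n\cap R_{n-1}J^{k+1})/W^nJ^k,$$
which is $D_n^k(S)$ computed over $A^{op}$. This image is also the kernel of
$$\operatorname{Tor}_{n-1}(S,J^k)\to\operatorname{Tor}_{n-1}(S,J^k/J^{k+1}).$$
By (iii), condition (5) therefore says that $J^k$ is good for all $k\ge1$. As $J^0=A$ is always good, this is (2).

### 4.3. The equivalences (2)⇔(4) and (2′)⇔(4′)

Assume (2), and let $M\in\mathcal L$ be finitely generated. The left ideal $J$ is generated by $\operatorname{rad}A_0$ and $A_1$, so it is finitely generated. Hence so is each $J^jM$.

Splicing the sequences (E) gives a minimal resolution $L(M)$ of $e(M)$. Omitting shifts, its $j$th term is $e(\operatorname{gr}^jM)$ and its $j$th syzygy is $e(J^jM)$. It is a contravariant functor of $M$, and its part from the $j$th term onward is $L(J^jM)$.

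Identify the $E$-module $E^0$ with $e(A)=\operatorname{Hom}_A(A,S)=S$. By minimality,
$$F_E^j\,e(M)=\operatorname{Hom}_E\big(e(J^jM),e(A)\big)=\operatorname{Hom}_{E^0}\big(\operatorname{Hom}_A(\operatorname{gr}^jM,S),S\big).$$
The second equality holds because $e(J^jM)$ is generated in degree 0. For homogeneous $y\in J^jM$, define
$$\rho_y:A\to J^jM,\quad a\mapsto ay,\qquad\qquad\theta(y)=e(\rho_y)\in F_E^j\,e(M).$$
In the last description of $F_E^j\,e(M)$, the element $\theta(y)$ is evaluation at $y$.

The evaluation map $V\to\operatorname{Hom}_{E^0}(\operatorname{Hom}_A(V,S),S)$ is bijective for $V=S$, since $E^0=\operatorname{Hom}_A(S,S)$. By additivity it is bijective for every finitely generated semisimple $V$. So $\theta$ induces an additive bijection, natural in $M$,
$$\theta:\operatorname{gr}M\to F_E\,e(M).$$
It preserves both $j$ and the internal degree.

Now let $x\in J^i$ be homogeneous. The chain map $L(\rho_y):L(J^jM)\to L(A)$ lifts $\theta(y)$. On $i$th syzygies it induces $e(\rho_y|_{J^i}):e(J^{i+j}M)\to e(J^i)$. By the definition of the Yoneda product,
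$$\theta(x)\,\theta(y)=e(\rho_x)\circ e(\rho_y|_{J^i})=e(\rho_y\circ\rho_x)=e(\rho_{xy})=\theta(xy).$$
For $M=A$, this shows that $\theta:G\to E^!$ is a ring isomorphism. For general $M$, it shows that $\theta$ is $G$-linear. The generation conditions in (4) and (4′) follow from linearity, by 2.4.

For the converses, take $N=E^0$ if (4) holds. Take $N=e(M)$ if $A$ is a Koszul ring and (4′) holds. In both cases $E$ is generated in degree 1 and $N$ in degree 0. Also
$$F_E^nN=(F_E^1E^0)\cdot F_E^{n-1}N\qquad(n\ge1),$$
because $\operatorname{gr}^nX=G_1\cdot\operatorname{gr}^{n-1}X$ for every $A$-module $X$.

Let $T$ be a minimal resolution of $N$. Then $F_E^nN=\operatorname{Hom}_E(T_n,E^0)$ is nonzero in degree $-t$ exactly when $T_n$ has a minimal generator of degree $t$. So $F_E^0N$ lies in degree 0, and likewise $F_E^1E^0$ lies in degree $-1$. The displayed equality puts $F_E^nN$ in degree $-n$. Hence $N$ is linear.

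### 4.4. Conditions (3) and (3′)

Let $\Omega$ be the kernel of the projective cover $P_0\to M$. Then $\operatorname{gr}P_0\to\operatorname{gr}M$ is a projective cover over $G$. Its kernel $K$ has $K_0=0$ and
$$K_{k+1}=\frac{\Omega\cap J^{k+1}P_0}{\Omega\cap J^{k+2}P_0}.$$
If $D_1^k(M)=0$ for all $k$, then $K=(\operatorname{gr}\Omega)(-1)$. So for Koszul $M$, the $n$th syzygy of $\operatorname{gr}M$ is $(\operatorname{gr}\Omega^n)(-n)$, which is generated in degree $n$. This proves (1′)⇒(3′).

Conversely, let $A_0$ be left artinian and let $\operatorname{gr}M$ be linear. Then $K_{k+1}=G_kK_1$, that is,
$$\Omega\cap J^{k+1}P_0=J^k\Omega+(\Omega\cap J^{k+2}P_0)\qquad(k\ge0).$$
Iterating gives $\Omega\cap J^{k+1}P_0\subseteq J^k\Omega+J^mP_0$ for all $m$. Applying 2.4 to $P_0/J^k\Omega$ gives $D_1^k(M)=0$. Hence $\operatorname{gr}\Omega=K(1)$ is linear, and we repeat the argument with $\Omega$. Thus $M$ is Koszul.

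Neither argument assumes that $A$ is a Koszul ring. Taking $M=S$ gives (1)⇒(3), and its converse for artinian $A_0$. This completes (a) and (b).

### 4.5. The duality (c)

If $M$ is finitely generated and Koszul, then $e(M)$ is linear and is generated by the finitely generated $E^0$-module $\operatorname{Hom}(\overline M,S)$. So $e(M)\in\operatorname{Lin}E$, and §4.3 gives $F_E\,e\cong\operatorname{gr}$. Similarly, $E^1=\operatorname{Hom}(J/J^2,S)$ is finitely generated over $E^0$, and hence so is each $E^n=(E^1)^n$. Thus $E$ satisfies the standing hypotheses.

Let $B$ be any classically Koszul ring satisfying the standing hypotheses, and let $N\in\operatorname{Lin}B$. Then $\operatorname{gr}B=B$ and $\operatorname{gr}N=N$, so $B$ and $N$ are Koszul by §4.4. We may therefore apply everything proved so far to $B$. It shows that $B^!$ is a ring of the same kind, that $F_BN\in\operatorname{Lin}B^!$, that $B^{!!}\cong B$, and that $F_{B^!}F_B\cong\mathrm{id}$.

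Take $B=E$ and $B=E^!\cong G$. In the chain of contravariant functors
$$\operatorname{Lin}E\xrightarrow{F_E}\operatorname{Lin}G\xrightarrow{F_G}\operatorname{Lin}G^!\xrightarrow{F_{G^!}}\operatorname{Lin}G^{!!},$$
both composites of consecutive functors are equivalences. Hence each functor is a duality. Under the identification $G^!\cong E$ we have $F_GF_E\cong\mathrm{id}$, so $F_E$ and $F_G$ are mutually inverse. ∎

## 5. Two complements

### The artinian hypothesis in (3)⇒(1)

Let $V=\mathbb Q[[t]]$ and $K=\mathbb Q((t))$, and put
$$A=\begin{pmatrix}K&K&0\\0&V&V\\0&0&\mathbb Q\end{pmatrix}.$$
The diagonal is $A_0$, the superdiagonal is $A_1$, and we set $A_1A_1=0$. The standing hypotheses hold.

Let $T_1,T_2,T_3$ be the columns, and let $U=(K,0,0)^{\mathsf T}\subset T_2$. Since $Kt=K$, we have $U\subseteq J^mT_2$ for all $m$. Up to shifts,
$$JT_1=0,\qquad JT_2\cong T_2,\qquad JT_3\cong T_2/U.$$
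As $\operatorname{gr}(T_2/U)=\operatorname{gr}T_2$, the module $G_{>0}=(\operatorname{gr}J)(-1)$ is projective and generated in degree 1. So $G$ is classically Koszul. But $JU=0$, so $D_2^1(\overline{T_3})\cong U\ne0$, and $A$ is not a Koszul ring.

### The quasi-Koszul criterion

The following statement gives [LW, Theorem 1.1], which extends [GM1, Theorem 4.4].

**Proposition.** *For each $n\ge1$, we have $D_n^1(M)=0$ if and only if $e^n(M)=E^1\cdot e^{n-1}(M)$.*

*Proof.* Identify $e^n(M)=\operatorname{Hom}(\Omega^n,S)$ and $E^1=\operatorname{Hom}(J,S)$. A class in $e^{n-1}(M)$ is the reduction of a map $g:P_{n-1}\to A$, and its product with $u\in E^1$ is $u\circ g|_{\Omega^n}$.

Write $P_{n-1}$ as a sum of shifts of modules $A\varepsilon$. For degree reasons, a homogeneous map $JP_{n-1}\to S$ vanishes on all but finitely many of the summands $J\varepsilon$. It is therefore a finite sum of maps $u\circ g$, with $g$ a projection onto some $A\varepsilon\subseteq A$.

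So $E^1\cdot e^{n-1}(M)$ is the image of the restriction map $\operatorname{Hom}(JP_{n-1},S)\to\operatorname{Hom}(\Omega^n,S)$. This map is onto exactly when $\Omega^n/J\Omega^n\to JP_{n-1}/J^2P_{n-1}$ is injective. The kernel of the latter map is $D_n^1(M)$. ∎

## References

- [BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996).
- [GM1] E. L. Green, R. Martínez-Villa, *Koszul and Yoneda algebras*, CMS Conf. Proc. 18 (1996).
- [GM2] E. L. Green, R. Martínez-Villa, *Koszul and Yoneda algebras II*, CMS Conf. Proc. 24 (1998).
- [HI] J. Herzog, S. Iyengar, *Koszul modules*, J. Pure Appl. Algebra 201 (2005).
- [LW] H. Li, Q. Wu, *Generalized Koszul algebra and Koszul duality*, arXiv:2202.10735.
- [MZ] R. Martínez-Villa, D. Zacharia, *Approximations with modules having linear resolutions*, J. Algebra 266 (2003).
- [N] H. D. Nguyen, *Notes on the linearity defect and applications*, arXiv:1411.0261.
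- [PV] L. Positselski, A. Vishik, *Koszul duality and Galois cohomology*, arXiv:alg-geom/9507010.
- [Ş] L. M. Şega, *On the linearity defect of the residue field*, arXiv:1303.4680.
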